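\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\st}{\rightsquigarrow}
\newcommand{\hS}{\widehat S}
\newcommand{\hT}{\widehat T}

\begin{document}

\title{Large hyperbolic $3$-manifolds with toroidal Dehn fillings at distance three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a hyperbolic $3$-manifold with two toroidal Dehn fillings at distance $3$ is bounded by at most three tori, and that the magic manifold is the only one bounded by three. More generally, we determine all large hyperbolic manifolds with such a pair of fillings. There are exactly four examples. We also show that, apart from the magic manifold, a hyperbolic manifold bounded by three or more tori has no two exceptional slopes at distance greater than $2$.
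\end{abstract}

\section{Introduction}

Throughout, $M$ is a compact, connected, orientable, hyperbolic $3$-manifold, and $T_0$ is a torus in $\partial M$. We write $M(\gamma)=M\cup V_\gamma$ for the Dehn filling along a slope $\gamma$ on $T_0$, and $\Delta(\alpha,\beta)$ for the minimal geometric intersection number of two slopes. We call $\gamma$ \textit{exceptional} when $M(\gamma)$ is not hyperbolic, and \textit{toroidal} (resp.\ \textit{annular}) when $M(\gamma)$ contains an essential torus (resp.\ annulus). In the terminology of Wu \cite{W}, $M$ is \textit{large} if $H_2(M,\partial M-T_0)\cong H^1(M,T_0)$ is non-zero. This is automatic unless $\partial M$ is one or two tori.

Two toroidal slopes have distance at most $8$, by Gordon \cite{Go1}. Goda and Teragaito \cite{GT} proved that distance $5$ forces $\partial M$ to be at most two tori, and Teragaito \cite{T} excluded distance $5$ for all large manifolds. Gordon and Wu \cite{GW2} then classified the manifolds with distance $4$ or $5$. In particular, the only large manifold with distance at least $4$ is the Whitehead link exterior $W$ \cite[Theorem 22.3]{GW2}.

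Distance $3$ is realized by the \textit{magic manifold} $N$, the exterior of the hyperbolic three-component chain link \cite{GW1,MP}. For four or more boundary tori the maximal distance is $2$ or $3$, and Gordon \cite[Question 5.3]{Go2} asked for its value. The answer is $2$ when both slopes are annular, by Lee \cite{L}, and when one is annular and the other toroidal, by Lee and Teragaito \cite{LT}. We settle the case of two toroidal slopes, and also determine what happens for three boundary tori.

\begin{theorem}\label{main}
Suppose that $T_0$ carries two toroidal slopes at distance $3$. Then $\partial M$ is a union of at most three tori. If there are three, then $M$ is the magic manifold.
\end{theorem}

The proof applies to annuli as well, and gives the following.

\begin{corollary}\label{cor}
If $\partial M$ is a union of at least three tori and $M$ is not the magic manifold, then any two exceptional slopes on $T_0$ have distance at most $2$.
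\end{corollary}

Both statements are sharp, since distance $2$ occurs with any number $k\ge4$ of boundary tori \cite[Section 5]{Go2}. Theorem \ref{main} is a consequence of a complete classification for large manifolds. Define
\begin{align*}
\Gamma_1&=\langle a,b,g\mid ab=ba,\ ag^2bg=gbg^2a\rangle,\\
\Gamma_2&=\langle a,b,g\mid ab=ba,\ gbgbg=agagaga\rangle,\\
\Gamma_3&=\langle a,b,g,k\mid ab=ba,\ gbk=akag,\ g^2abkgbg=ka\rangle,\\
\Gamma_4&=\langle a,b,g,k\mid ab=ba,\ gbkag=ak,\ g^2abka=kgbg\rangle.
\end{align*}

\begin{theorem}\label{large}
Up to homeomorphism and exchange of the slopes, there are exactly four triples $(M,\alpha,\beta)$ in which $M$ is large and $\alpha,\beta$ are toroidal slopes on $T_0$ at distance $3$. Their fundamental groups are $\Gamma_1,\dots,\Gamma_4$, with $\pi_1T_0=\langle a,b\rangle$, $\alpha=ab$ and $\beta=a^2b^{-1}$. The first manifold is $N$, and each of the others is bounded by two tori.
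\end{theorem}

For instance, if $\partial M=T_0$ and the first Betti number of $M$ is at least $2$, then Theorem \ref{large} and \cite[Theorem 22.3]{GW2} bound the distance between toroidal slopes by $2$. We do not classify the non-large manifolds with distance $3$, of which there are infinitely many.

Section \ref{pre} sets up the usual pair of intersection graphs. In Section \ref{ori} we use cohomology classes to orient their edges, and show that the initial points of the edges fill a band on $T_0$. The repeated choice of classes is modelled on Gabai's hierarchies \cite{Ga}, which were applied to large manifolds in \cite{W,BGZ}. The count of corners is an index argument of the kind used by Gordon and Luecke \cite{GL}. Section \ref{short} finds one parallelism class containing most of the edges, and Sections \ref{tall}--\ref{two} read off $\pi_1M$ from its shape. The proofs are assembled in Section \ref{proofs}, and the three examples other than $N$ are constructed in Section \ref{ex}.

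\section{Preliminaries}\label{pre}

Until Section \ref{proofs}, we assume that $M$ is large and $\Delta(\alpha,\beta)=3$. We are given $\hS\subset M(\alpha)$ and $\hT\subset M(\beta)$, each an essential torus or annulus, with $\partial\hS\cap\partial\hT=\emptyset$. Annuli are allowed only when $\partial M$ is a union of tori. We shall use the following known bounds, collected in \cite[Tables 2.1 and 4.1]{Go2}.

\begin{itemize}
\item[(K)] Suppose that two fillings of a hyperbolic manifold each contain an essential sphere, disk, annulus or torus. If one is boundary-reducible, the distance is at most $2$. If the manifold is large and one is reducible, the distance is at most $1$.
\end{itemize}

Thus $M(\alpha)$ and $M(\beta)$ are irreducible and boundary-irreducible.

Let $\hS$ meet $V_\alpha$ in consecutive meridian disks $u_y$, $y\in\mathbb Z/s$. We take $s$ minimal among essential tori or, for an annulus, among essential annuli having the same slopes on the same boundary tori. Choose $\hT$, with disks $v_x$, $x\in\mathbb Z/t$, in the same way. Then $s,t>0$, and $S=\hS\cap M$ and $T=\hT\cap M$ are essential in $M$. Arrange that $\partial S$ and $\partial T$ meet minimally, and that each component of $S\cap T$ is essential in both surfaces. The $3st/2$ arcs of $S\cap T$ are the edges of graphs $G_S\subset\hS$ and $G_T\subset\hT$, with vertices $u_y$ and $v_x$. No edge is homotopic rel endpoints into $T_0$, and the interior of a disk face misses the other surface.

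An \textit{$S$-cycle} in $G_T$ is a bigon face whose corners both lie between $u_y$ and $u_{y+1}$, and whose edges both join $u_y$ to $u_{y+1}$. An \textit{extended $S$-cycle} consists of four consecutive parallel edges whose middle two form an $S$-cycle.

\begin{lemma}\label{scyc}
If $G_T$ has an $S$-cycle, then $\hS$ is separating. If $s\ge4$, then $G_T$ has no extended $S$-cycle. The same holds with $S$ and $T$ exchanged.
\end{lemma}

\begin{proof}
For a minimal torus in an irreducible filling, this is \cite[Lemma 2.2(4),(6)]{GW1}; see also \cite[Lemma 2.9]{BZ}. We check that the usual argument respects our choice of annulus. Shrink $V_\alpha$ to its core $K$. An $S$-cycle becomes a M\"obius band $B$, and $\partial B$ is essential on $\hS$ by irreducibility. If $\hS$ were non-separating, rerouting it around $B$ would give a non-separating annulus with the same boundary, meeting $K$ in $s-2$ points.

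An extended $S$-cycle gives a longer M\"obius band $B'\supset B$. The curves $\partial B$ and $\partial B'$ cut $\hS$ into three annuli, and one of the outer two has at most $(s-4)/2$ vertices in its interior. Its union with $B$ or $B'$ is a properly embedded M\"obius band. The frontier of a neighborhood of this band is an essential annulus with the same slope on the same torus, and it meets $K$ in at most $s-2$ points.
\end{proof}

\begin{lemma}\label{fill}
Let $X\subset M$ be a compact connected submanifold containing a collar of $T_0$ and an edge, with $X\cap\partial M=T_0$. Suppose that $\partial X$ consists of spheres and tori. Then $M$ is homeomorphic, rel $T_0$, to a manifold obtained from $X$ by capping the spheres and Dehn filling some, possibly none, of the tori other than $T_0$.
\end{lemma}

\begin{proof}
Each sphere bounds a ball outside $X$. An incompressible torus of $\partial X-T_0$ cuts off a collar of a boundary torus. This collar lies outside $X$, because an edge is not homotopic into $T_0$. A compressible torus bounds, outside $X$, a solid torus or a knot exterior contained in a ball. The knot exterior can be replaced by a solid torus without changing $M$.
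\end{proof}

We write $T_0=\mathbb R^2/\Lambda$, so that the lines $y\in\mathbb Z$ cover the circles $\partial u_y$ and the lines $x\in\mathbb Z$ cover the circles $\partial v_x$. The points of $\mathbb Z^2$ then cover the endpoints of edges. The group $\Lambda=\pi_1T_0$ has index $3$ in $t\mathbb Z\times s\mathbb Z$, and $\alpha=(3t,0)$ and $\beta=(0,3s)$ are primitive in $\Lambda$. After reflecting $x$ if necessary, $\Lambda$ has the basis
\[ a=(t,s),\qquad b=(2t,-s),\qquad\text{with }\alpha=a+b,\quad\beta=2a-b. \]
Horizontal unit segments cover the corners of $G_S$, and vertical ones cover the corners of $G_T$. Besides $\Gamma_1,\dots,\Gamma_4$, we shall meet the group
\[ \Gamma_0=\langle a,b,g\mid ab=ba,\ gbg=ag^2a\rangle. \]

\begin{proposition}\label{key}
After possibly exchanging $\alpha$ and $\beta$, there are $i\in\{0,\dots,4\}$ and a submanifold $X\subset M$ containing an edge, with the following property. It is obtained from a collar of $T_0$ by attaching a $1$-handle for each generator of $\Gamma_i$ other than $a,b$, and a $2$-handle along each relator other than $ab=ba$.
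\end{proposition}

Sections \ref{ori}--\ref{two} prove this proposition.

\section{Orienting the edges}\label{ori}

\begin{lemma}\label{z}
There are an orientation of the edges, sets of edges $E_1\supset\dots\supset E_\nu\ne\emptyset$, and functions $z_i\colon E_i\to[0,\infty)$ such that:
\begin{itemize}
\item[\rm(1)] $E_1$ is the set of all edges, $z_i^{-1}(0)=E_{i+1}$ for $i<\nu$, and $z_\nu>0$;
\item[\rm(2)] the signed sum of $z_i$ is zero around each disk face of $G_S$ or $G_T$ whose edges all lie in $E_i$.
\end{itemize}
In particular, the boundary of a disk face is never coherently oriented.
\end{lemma}

\begin{proof}
For a non-empty set $E$ of edges, let $X$ be a regular neighborhood of the union of $T_0$, $E$, and the disk faces whose edges all lie in $E$. Suppose $H^1(X,T_0;\mathbb R)=0$. Then the first Betti number of $X$ is at most $2$, so $\partial X-T_0$ consists of spheres and at most one torus. Lemma \ref{fill} gives $H^1(M,T_0)=0$, a contradiction.

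Hence there is a non-zero cocycle on $E$, vanishing around these faces. Orient each edge on which it is non-zero so that its value is positive, and repeat with the remaining edges. For the last assertion, apply (2) with the largest $i$ such that $E_i$ contains all edges of the face.
\end{proof}

Each point of $\mathbb Z^2$ is now \textit{initial} or \textit{terminal}. A corner is a \textit{source} if both its ends are initial, a \textit{sink} if both are terminal, and \textit{mixed} otherwise. Every disk face has a source and a sink.

\begin{proposition}\label{band}
\begin{itemize}
\item[\rm(1)] A disk face has exactly one source and one sink. The other faces have only mixed corners.
\item[\rm(2)] There are non-decreasing integer sequences $l_y,r_y$ with
\[ l_{y+s}=l_y+t,\quad r_{y+s}=r_y+t,\quad l_{y+1}<r_y,\quad r_{y+1}<l_y+3t, \]
such that the initial and terminal points are the translates, by multiples of $\alpha$, of
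\[ P=\{(x,y):l_y\le x<r_y\}\quad\text{and}\quad Q=\{(x,y):r_y\le x<l_y+3t\}, \]
respectively.
\end{itemize}
\end{proposition}

\begin{proof}
The Euler characteristics of the faces of $G_S$ add up to $3st/2-s$. So $G_S$ has at least $3st/2-s$ disk faces, and at most $2s$ of its $3st$ corners are mixed. Likewise $G_T$ has at most $2t$ mixed corners. If both bounds are attained, (1) follows.

Let $R\subset T_0$ be the union of the unit squares centered at initial points. Both $R$ and its complement have area $3st/2$. Each unit segment of $\partial R$ crosses one mixed corner, so the horizontal length of $\partial R$ is at most $2t$ and its vertical length is at most $2s$. Resolve $\partial R$ into simple closed curves.

An inessential curve of horizontal length $2\xi$ and vertical length $2\eta$ bounds a disk of area at most $\xi\eta$. If all the curves were inessential, these disks would have total area at most $st$. But they would cover $R$ or its complement, which is impossible. Thus some curve is essential, and there are at least two such curves because $\partial R$ is null-homologous. Their class $(mt,m's)\in\Lambda$ satisfies $|m|,|m'|\le1$, so it is $\pm a$.

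These two curves use all the available length. Hence both bounds are attained, and $\partial R$ consists of two monotone staircases of class $a$. If they touched, one of the two bands between them would fit in a $t\times s$ rectangle, although its area is $3st/2$. So they are disjoint, which gives (2).
\end{proof}

Put $n_y=r_y-l_y$. This sequence has period $s$, and
\begin{equation}\label{mean}
\sum_{y=1}^sn_y=\frac{3st}2,\qquad |n_y-n_{y'}|\le t .
\end{equation}
The boundary of a disk face consists of two directed paths from the source to the sink. We call them its \textit{sides}.

\begin{lemma}\label{cycle}
An embedded directed cycle in $G_S$ or $G_T$ does not bound a disk in $\hS$ or $\hT$.
\end{lemma}

\begin{proof}
Suppose that a cycle of length $m$ bounds a disk with $V$ vertices and $E$ edges in its interior. There are $2E+m$ corners inside the disk. At least one at each boundary vertex, and two at each interior vertex, are mixed. So at most $2E-2V$ are sources or sinks. But there are at least $1+E-V$ disk faces inside, a contradiction.
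\end{proof}

\section{Short edges}\label{short}

Scale $z_\nu$ so that its minimum is $1$, and call $z_\nu(e)$ the \textit{length} of $e\in E_\nu$. Edges of length $1$ are \textit{short}. By Lemma \ref{z}, if one side of a disk face lies in $E_\nu$, then so does the other, and the two sides have equal length.

Let an edge run from $p\in P$ to $q\in Q$. Following it in $S$ and in $T$ matches the four directions at $p$ with those at $q$. This determines an isometry $\rho$ of $\mathbb Z^2$ with $\rho p=q$. Since $M$ is orientable, $\rho$ reverses orientation; this is the parity rule of \cite{CGLS}. So $\rho$ exchanges either up and down, or left and right. As $\hS$ is orientable, the alternative depends only on the two vertices of $G_S$ which the edge joins, and a loop of $G_S$ exchanges left and right.

Fix a short edge. After exchanging $S$ and $T$ if necessary, its isometry is
\[ \rho(x,y)=(x+c,\,d-y). \]
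Put $D=P\cap\rho^{-1}Q$. Row $y$ of $D$ is the interval
\begin{equation}\label{row}
\bigl[\max(l_y,\,r_{d-y}-c),\ \min(r_y,\,l_{d-y}+3t-c)\bigr).
\end{equation}
It is non-empty exactly when $l_y+c<l_{d-y}+3t$ and $r_{d-y}<r_y+c$. By monotonicity, the non-empty rows form an interval $y_0\le y\le y_1$, and
\begin{equation}\label{ends}
3t-(l_{y_1+1}-l_{d-y_1-1})\le c\le r_{d-y_0+1}-r_{y_0-1}.
\end{equation}
The inequalities in Proposition \ref{band}(2) show that consecutive non-empty rows overlap. Hence $D$ is connected. Let $h=y_1-y_0+1$ be its number of rows, and $w$ its number of columns.

\begin{lemma}\label{D}
\begin{itemize}
\item[\rm(1)] The edge starting at $p\in D$ is short, and ends at $\rho p$. Neighboring points of $D$ give edges which cobound a bigon face.
\item[\rm(2)] Distinct points of $D$ give distinct edges. Edges from different rows of $D$ are not parallel in $G_S$, and edges from different columns are not parallel in $G_T$.
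\item[\rm(3)] Every short edge starts in $D$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Suppose that the edge $e$ at $p\in D$ is short with isometry $\rho$, and let $p'\in D$ be a neighbor of $p$. The face with source $\{p,p'\}$ has sink $\{\rho p,\rho p'\}$, so $e$ is a whole side. The other side has length $1$, and is therefore a short edge with the same isometry. Now use the connectedness of $D$.

(2) If $p,p'\in D$ give the same edge, then $p'-p$ and $\rho p'-\rho p$ are both multiples of $a$. The first is $(jt,js)$ and the second is $(jt,-js)$, so $j=0$. A bigon face has a source and a sink. Hence, if one of its edges starts in $D$, the other starts at a neighboring point of $D$. The rest of (2) follows.

(3) We have just seen that the edges from $D$ form a whole equivalence class under the relation generated by cobounding bigons. It is enough to show that this class contains more than half of all edges, since the same then holds for the class of any short edge.

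Row $y$ of $D$ is the intersection of two intervals, of lengths $n_y$ and $3t-n_{d-y}$. Passing to row $y+s$ shifts them by $t$ and $-t$. Comparing the intervals in $\mathbb Z/2t$, we see that the rows congruent to $y$ mod $s$ contain at least
\[ \min(n_y,2t)+\min(3t-n_{d-y},2t)-2t \]
points in all. Therefore $|D|\ge st-\sum_{y=1}^s\delta_y$, where $\delta_y$ is the distance from $n_y$ to $[t,2t]$. Suppose $\max n_y=2t+\xi$ with $\xi>0$. Then $\delta_y\le\xi(n_y-t-\xi)/t$ by \eqref{mean}, so $\sum\delta_y\le s\xi(t/2-\xi)/t\le st/16$. The case $\min n_y<t$ is symmetric. Thus $|D|\ge15st/16>3st/4$.
\end{proof}

The following consequence will be used several times.

\begin{lemma}\label{tri}
Suppose that one side of a disk face consists of two edges from $D$, and that the first edge of the other side does not start in $D$. Then this edge is the whole side, and has length $2$.
\end{lemma}

\begin{proof}
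The other side has length $2$, and its first edge is not short.
\end{proof}

A \textit{mirror} is a number of the form $(d+js)/2$, $j\in\mathbb Z$, in the open interval $(y_0-1,y_1+1)$.

\begin{lemma}\label{mirror}
There are at least two mirrors. Moreover, $d$ is odd and $s$ is even.
\end{lemma}

\begin{proof}
Let $m_1=\lceil(2y_1+2-d)/s\rceil$ and $m_2=\lceil(d-2y_0+2)/s\rceil$. The number of mirrors is $m_1+m_2-1$, and \eqref{ends} gives $3t-m_1t\le c\le m_2t$. This proves the first assertion. An integral mirror would be a row of $D$ whose edges are loops of $G_S$ preserving left and right. So no mirror is an integer, and the second assertion follows.
\end{proof}

We may translate the coordinates, or compose $\rho$ with translation by a multiple of $a$. In this way we can make $d=1$ and put any chosen mirror at $1/2$. If a column of $D$ contains four consecutive points placed symmetrically about a mirror, their edges form an extended $S$-cycle. By Lemma \ref{scyc}, this cannot happen when $s\ge4$.

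We now explain how the manifold $X$ of Proposition \ref{key} will be found. An edge, together with lifts of its endpoints to $\mathbb R^2$, determines an element of the fundamental group. The edges from $D$, with lifts $p$ and $\rho p$, all give the same element $g$. We take $X$ to be a regular neighborhood of $T_0$, some edges, a tree of bigons joining those which start in $D$, and a few more disks in $S$ or $T$. The bigons cancel all but one of the $1$-handles coming from $D$. A face as in Lemma \ref{tri} cancels the handle of its edge of length $2$.

The boundaries of the disks are recorded as chains. An arrow $p\mapsto q$ denotes an edge with its lifts. An arrow $q\st p'+\lambda$, with $\lambda\in\Lambda$, denotes a corner, after which we translate by $-\lambda$ and continue from $p'$. The direction of each corner is forced by the isometry of the preceding edge. The \textit{word} of a chain is the product, from left to right, of the translations $\lambda$ and the elements of its edges. Two chains which start at the two ends of a source, and finish at the same point, have equal words.

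\section{The case $h>s$}\label{tall}

\begin{proposition}
If $h>s$, then Proposition \ref{key} holds with $i=1$.
\end{proposition}

\begin{proof}
Choose an edge from each of the rows $y_0,\dots,y_0+s$. The edge from row $y$ runs from $u_y$ to $u_{d-y}$. So the first $s$ edges form $s/2$ disjoint directed cycles of length two, which contain all the vertices of $G_S$. They are essential by Lemma \ref{cycle}. The last edge, together with the cycle through $u_{y_0}$, forms a theta graph containing two directed cycles.

If this graph had a planar neighborhood, the edges from rows $y_0$ and $y_0+s$ would cobound a disk. The disk would contain no vertex, contradicting Lemma \ref{D}(2). Hence $\hS$ is a torus and the complement of the theta graph is a disk. In particular $s=2$.

Normalize so that $d=1$ and the rows are $0,1,2$, and let $p_y\in D$ be the chosen point in row $y$. We take $p_0$ and $p_2$ vertically adjacent to points of row $1$ of $D$. The edges of row $1$ between these two points, with their bigons, are treated as one thick edge.

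Let $\xi$ be the $x$-coordinate of $p_2-p_0$. Then $p_2-a$ is to the left of $p_0$ when $\xi<t$, and $\rho p_2+a$ is to the right of $\rho p_0$ when $\xi>-t$. At least one of these holds. If only one held, the neighborhood of the theta graph would be planar. So both hold, and the complementary hexagon is bounded by
\begin{gather*}
p_0\mapsto\rho p_0\st p_1\mapsto\rho p_1\st p_2+b\mapsto\rho p_2\st\rho p_0-a,\\
p_2-a\mapsto\rho p_2\st p_1+b\mapsto\rho p_1\st p_0\mapsto\rho p_0 .
\end{gather*}
This gives $g^2bga^{-1}=a^{-1}gbg^2$, the relation of $\Gamma_1$.
\end{proof}

From now on $h\le s$. There are then two or three mirrors.

\section{The case of three mirrors}\label{three}

Here $h=s$. Put the middle mirror at $1/2$, with $d=1$, so that $y_0=1-s/2$ and $y_1=s/2$. Let $u=l_{y_1}-l_{y_0}$ and $v=r_{y_1}-r_{y_0}$. Then \eqref{ends} reads
\begin{equation}\label{c}
t+u\le c\le 2t-v,\qquad\text{so that}\qquad u+v\le t.
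\end{equation}

\begin{lemma}
$s=2$.
\end{lemma}

\begin{proof}
If $l_{y_1}\ge r_{y_0}$, then every $n_y$ is at most $u+v\le t$. If $r_{y_1}\ge l_{y_0}+3t$, then every $n_y$ is at least $3t-u-v\ge2t$. Both contradict \eqref{mean}. It now follows from \eqref{row} that rows $y_0$ and $y_1$ of $D$ overlap. So a column of $D$ contains all the rows, and Lemma \ref{scyc} gives $s=2$.
\end{proof}

Take $l_0=0$, and put $r=r_0$ and $n=3t-c$. Rows $0$ and $1$ of $P$ are $[0,r)$ and $[u,r+v)$, where $2r=3t+u-v$. Those of $Q$ are $[r,3t)$ and $[r+v,3t+u)$. Rotating the coordinates through $\pi$ exchanges $u$ with $v$, and replaces $r$ and $c$ by $3t-r$ and $3t-c$. We may therefore assume $c\ge r$.

\begin{lemma}
If $c>r+v$, then Proposition \ref{key} holds with $i=1$.
\end{lemma}

\begin{proof}
Rows $0$ and $1$ of $D$ are $[0,n+u)$ and $[u,n)$. The faces of $G_S$ with sources at the right ends of these rows have the sides
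\begin{gather*}
(n+u-1,0)\mapsto(3t+u-1,1)\st(u,1)+a+b\mapsto(c+u,0)\st(c+u-1,0),\\
(n-1,1)\mapsto(3t-1,0)\st(0,0)+a+b\mapsto(c,1)\st(c-1,1).
\end{gather*}
By Lemma \ref{tri}, there are edges $(n+u,0)\mapsto(c+u-1,0)$ and $(n,1)\mapsto(c-1,1)$ of length $2$. Both are loops of $G_S$, and both represent $gabg$.

The face of $G_T$ with source $\{(n,1),(n,2)\}$ has sides beginning
\begin{gather*}
(n,1)\mapsto(c-1,1)\st(c-t-1,0)+a\mapsto(2c-t-1,1),\\
(n-t,0)+a\mapsto(2t,1)\st(t,0)+a .
\end{gather*}
The points $(c-t-1,0)$ and $(n-t,0)$ lie in $D$ by \eqref{c}. If $(t,0)\in D$, the second side continues to $(t+c,1)$ and reaches the sink there, because $(c,0)$ is terminal. It then has length $2$, whereas the first side has length at least $3$.

Hence $n+u\le t$, and \eqref{c} gives $c=2t$ and $u=v=0$. The second side now ends with $(t,0)\mapsto(2t-1,0)\st(3t-1,1)-a$. Thus
\[ (gabg)ag=aga(gabg)a^{-1}. \]
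In terms of the generator $g'=ga$, this is $g'bg'^2a=ag'^2bg'$.
\end{proof}

\begin{lemma}
If $r\le c\le r+v$, then Proposition \ref{key} holds with $i=2$.
\end{lemma}

\begin{proof}
Rows $0$ and $1$ of $D$ are $[r+v-c,r)$ and $[u,n)$.

Suppose first that $u+v<t$, so that $t+u<r$ and $r+v<2t$. The face of $G_T$ with source $\{(n-1,1),(n-1,2)\}$ has sides beginning
\begin{gather*}
(n-1,1)\mapsto(3t-1,0)\st(t-1,1)+b\mapsto(t+c-1,0)\\
\st(c-t-1,1)+b\mapsto(2c-t-1,0),\\[2pt]
(n-t-1,0)+a\mapsto(2t-1,1)\st(t-1,0)+a\mapsto(t+c-1,1)\st(c-1,0)+a .
\end{gather*}
All five edges start in $D$. Since the first side has length at least $3$, the point $(c-1,0)$ is initial. So $c=r$ and $(c-1,0)\in D$. The second side ends at $(2c-1,1)$, and the first crosses the sink to $(2c-1,1)-a$. We obtain $gbgbga^{-1}=agagag$, as required.

Now suppose that $u+v=t$. Then $c=r=t+u$, and the rows of $D$ are $[v,t+u)$ and $[u,t+v)$. Both are non-empty, so $u,v>0$. Two faces of $G_T$ have the sides
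\begin{gather*}
(t+v-1,1)\mapsto(3t-1,0)\st(t-1,1)+b\mapsto(2t+u-1,0)\st(3t+u-1,1)-a,\\
(t-1,0)+a\mapsto(2t+u-1,1)\st(t+u-1,0)+a\mapsto(2t+2u-1,1)\\
\st(t+2u-1,0)+a .
\end{gather*}
Their other sides start at $(v-1,0)+a$ and $(2t-1,1)$. Lemma \ref{tri} gives edges
\[ (v-1,0)\mapsto(3t+u-1,1),\qquad(2t-1,1)\mapsto(t+2u-1,0), \]
representing $k_0=a^{-1}gbga^{-1}$ and $k_1=agaga$. They join $u_0$ and $u_1$, so they preserve left and right. The face of $G_S$ with source $\{(v-1,0),(v,0)\}$ is therefore bounded by
\begin{gather*}
(v,0)\mapsto(2t,1)\st(2t-1,1)\mapsto(t+2u-1,0)\st(t+2u,0),\\
(v-1,0)\mapsto(3t+u-1,1)\st(u,1)+a+b\mapsto(t+2u,0).
\end{gather*}
Hence $gk_1=k_0abg$, which is again the relation of $\Gamma_2$.
\end{proof}

\section{The case of two mirrors}\label{two}

Put the mirrors at $1/2$ and $(s+1)/2$, with $d=1$. Then $y_0=1-j_0$ and $y_1=s/2+j_1$, where $0\le j_0,j_1<s/2$ and $j_0+j_1\le s/2$. In the proof of Lemma \ref{mirror} we have $m_1=2$ and $m_2=1$. So $c=t$, and both estimates used there are equalities. After translating $x$, this says that
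\begin{equation}\label{const}
l_y=0\ \ (j_1+1-s/2\le y\le s/2-j_1),\qquad r_y=r\ \ (1+j_0\le y\le s-j_0)
\end{equation}
for a constant $r$. Since $c=t$, the edges from $D$ are loops of $G_T$.

\begin{lemma}
If $w>t$, then Proposition \ref{key} holds with $i=0$.
\end{lemma}

\begin{proof}
Every vertex of $G_T$ carries a loop from $D$, and these loops are essential by Lemma \ref{cycle}. Take two of them from columns $x$ and $x+t$, so that they are based at the same vertex. If their union had a planar neighborhood, they would cobound a disk containing no vertex, contrary to Lemma \ref{D}(2). Hence their complement in $\hT$ is a disk, and $t=1$.

We can now take the two loops to start at points $p$ and $p'=p+(1,0)$ of $D$. The complementary disk is bounded by
\[ p'\mapsto\rho p'\st p+b\mapsto\rho p\st\rho p'-a,\qquad p+a\mapsto\rho p\st p'\mapsto\rho p'. \]
Thus $gbga^{-1}=ag^2$.
\end{proof}

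We assume $w\le t$ for the rest of the section.

\begin{lemma}
We have $s=4$. For some $m$ with $0\le m\le t$, rows $0,1$ of $P$ are $[0,m+t)$, rows $2,3$ of $P$ are $[m,2t)$, and $D=[m,m+t)\times\{0,1,2,3\}$.
\end{lemma}

\begin{proof}
Suppose $j_0+j_1<s/2$, and let $y=j_0+1$. By \eqref{const}, $n_y=r$ and $n_{1-y}=r-t$, so $3t/2\le r\le5t/2$ by \eqref{mean}. Then row $y$ of $D$ has $\min(r,4t-r)>t$ points, a contradiction. Hence $j_0+j_1=s/2$, and $j_0,j_1\ge1$. By \eqref{row}, the rows of $D$ are
\begin{align*}
&[\max(0,r_{1-y}-t),\ \min(r_y,2t))&&\text{for }1-j_0\le y\le j_0,\\
&[\max(l_y,r-2t),\ \min(r,l_{s+1-y}+t))&&\text{for }j_0<y\le s-j_0 .
\end{align*}
Within each block the rows are nested, and each block is symmetric about a mirror. Lemma \ref{scyc} gives $j_0=j_1=1$, so $s=4$. Now
\[ 0\le l_2\le l_3\le t,\qquad r-t\le r_0\le r_1\le r,\qquad r_0+r_1+2r-l_2-l_3=6t. \]
If $r\ge2t$, row $1$ of $D$ starts at $r_0-t$ and row $2$ stops at $l_3+t$. Since $w\le t$, we have $r_0-l_3\ge t$, and so $6t\ge2(r_0-l_3)+2r\ge6t$. If $r\le2t$, row $2$ starts at $l_2$ and row $1$ stops at $r_1$. Then $r_1-l_2\le t$, and $6t\le2(r_1-l_2)+2r\le6t$. In either case, equality gives $r=2t$, $l_2=l_3=m$ and $r_0=r_1=m+t$.
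\end{proof}

\begin{lemma}
If $0<m<t$, then Proposition \ref{key} holds with $i=1$.
\end{lemma}

\begin{proof}
For $y=0,1$, the face of $G_S$ with source $\{(m-1,y),(m,y)\}$ has the side
\[ (m,y)\mapsto(m+t,1-y)\st(m+t-1,1-y)\mapsto(m+2t-1,y)\st(m+2t,y). \]
By Lemma \ref{tri}, there is an edge $(m-1,y)\mapsto(m+2t,y)$. It is a loop of $G_S$ and represents $g^2$. The face of $G_T$ with source $\{(m+t-1,3),(m+t-1,4)\}$ is then bounded by
\begin{gather*}
(m+t-1,3)\mapsto(m+2t-1,-2)\st(m-1,1)+b\mapsto(m+2t,1)\st(m+t,-2)+a,\\
(m-1,0)+a\mapsto(m+2t,0)\st(m,3)+b\mapsto(m+t,-2).
\end{gather*}
Hence $gbg^2a=ag^2bg$.
\end{proof}

The rotation $(x,y)\to(2t-1-x,3-y)$ replaces $m$ by $t-m$. So the next lemma completes the proof of Proposition \ref{key}.

\begin{lemma}\label{last}
If $m=t$, then Proposition \ref{key} holds with $i=3$ or $4$.
\end{lemma}

\begin{proof}
The edges which do not start in $D$ run from $[0,t)\times\{0,1\}$ to $[2t,3t)\times\{2,3\}$. Fix $x\in[0,t)$, and consider the face of $G_T$ with source $\{(x,0),(x,1)\}$. Rows $0$ and $1$ of $D$ give an $S$-cycle, so $\hS$ is separating. The face lies on one side of $\hS$, and therefore the next corner on each of its sides lies between rows $2$ and $3$. These corners are sinks. Hence the face is a bigon, with sink $\{(x',2),(x',3)\}$ for some $x'\in[2t,3t)$. Its two edges represent the same element $k$. Let $e$ be the one starting at $(x,0)$.

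In $G_S$, the edges from $D$ form two disjoint essential cycles of parallel families, through $u_0,u_1$ and through $u_2,u_3$. The edge $e$ spans an annulus between them, and cuts it into a disk $H\subset S$. Starting from the corner between $(x,0)$ and $(t,0)$, one chain on $\partial H$ begins
\begin{equation}\label{H}
(t,0)\mapsto(2t,1)\st(2t-1,1)\mapsto(3t-1,0)\st(x,0)+a+b .
\end{equation}
We use $H$, the bigon above, and the face $f$ of $G_T$ with source $\{(x+t,3),(x+t,4)\}$.

Suppose that $e$ ends at $(x',3)$. Then it exchanges up and down, and $f$ is bounded by
\begin{gather*}
(x+t,3)\mapsto(x+2t,-2)\st(x,1)+b\mapsto(x',2)\st(x',1),\\
(x,0)+a\mapsto(x',3)\st(x'-t,0)+a\mapsto(x',1).
\end{gather*}
The chain \eqref{H} continues
\[ \mapsto(x',3)\st(2t-1,3)\mapsto(3t-1,-2)\st(t,2)+b\mapsto(2t,-1)\st(x',3)-a, \]
and the rest of $\partial H$ is $e$. Thus $gbk=akag$ and $g^2abkgbga^{-1}=k$, which give $\Gamma_3$.

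Suppose that $e$ ends at $(x',2)$. Then it exchanges left and right, and $f$ is bounded by $(x,0)+a\mapsto(x',2)$ and
\[ (x+t,3)\mapsto(x+2t,-2)\st(x,1)+b\mapsto(x',3)\st(x'-t,0)+a\mapsto(x',1)\st(x',2). \]
The chain \eqref{H} continues $\mapsto(x',2)\st(2t,-2)+a$, and the rest of $\partial H$ is
\[ (x,0)\mapsto(x',2)\st(2t-1,2)\mapsto(3t-1,-1)\st(t,3)+b\mapsto(2t,-2). \]
Thus $gbkag=ak$ and $g^2abka=kgbg$, which give $\Gamma_4$.
\end{proof}

\section{Proofs of the main results}\label{proofs}

We need the following facts from \cite[Theorems 1.1 and 1.2, Table 1]{MP}. Symmetries of $N$ permute its boundary tori and preserve the standard slopes. On each torus, the slopes $-3$ and $0$ are toroidal. The filling $N(1)$ is $W$, and $N(1,1)$ is not hyperbolic. The only toroidal slopes on a boundary torus of $W=N(1)$ are $-3$ and $1$, at distance $4$.

\begin{lemma}\label{ident}
Let $X$ and $i$ be as in Proposition \ref{key}.
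\begin{itemize}
\item[\rm(1)] If $i\ne1$, then $\partial X$ consists of two tori and $M\cong X$. If $i=0$, then $M\cong W$.
\item[\rm(2)] If $i=1$, then $X\cong N$, and either $M\cong X$ or $M\cong W$.
\end{itemize}
\end{lemma}

\begin{proof}
In each case $H^1(X,T_0)$ has rank one. A generator $z$ is given by $z(g)=1$ if $i\le2$, and by $z(g)=0$, $z(k)=1$ if $i\ge3$. If a Dehn filling of $X$ is large, then $z$ must vanish on its filling slopes.

(1) The attaching curves of the $2$-handles are homologically independent, as one sees by abelianizing the relators. So $\partial X-T_0$ is a single torus $\Theta$, and $X$ has first Betti number $2$. Hence $H_1(\partial X;\mathbb Q)$ maps onto $H_1(X;\mathbb Q)$, and $z$ is non-zero on $\Theta$.

The class $z$ is dual to a connected surface $F$ with boundary on $\Theta$. This surface consists of the cocore of one $1$-handle and at most three bands in the $2$-handles, so $\chi(F)\ge-2$. If $M$ were a filling of $\Theta$, every component of $\partial F$ would bound a disk in the solid torus. Capping off would give a non-separating sphere or torus in $M$, which is impossible. So $M\cong X$ by Lemma \ref{fill}.

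In $\Gamma_0$, eliminate $b$ and put $g=y^{-1}a^{-1}$. The remaining relation says that $a$ commutes with $yay^{-1}a^{-1}y^{-1}ay$. This is the two-bridge presentation of $\pi_1W$, so $M\cong W$ by Mostow--Prasad rigidity.

(2) The relator is non-trivial in $\Lambda*\mathbb Z$, so $\partial X-T_0$ is one or two tori, and Lemma \ref{fill} applies. Take first $M=N$, with the slopes $-3$ and $0$. Since $N$ has three boundary tori, we must have $i=1$ and no filling. Thus $\Gamma_1\cong\pi_1N$. By geometrization and rigidity, every compact orientable $3$-manifold with toral boundary and group $\Gamma_1$ is homeomorphic to $N$. In particular, $X\cong N$ for any $M$.

The meridians generate $H_1(N)$, so by symmetry $z$ is non-zero on both tori of $\partial N-T_0$. On each it vanishes on just one slope. That slope is $1$, because $W=N(1)$ is large. Since $N(1,1)$ is not hyperbolic, $M$ is $N$ or $W$.
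\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
Apply Proposition \ref{key} and Lemma \ref{ident} to two essential tori. As $W$ has no toroidal slopes at distance $3$, we have $1\le i\le4$ and $M\cong X$. By rigidity, each $i$ gives at most one triple.

The first homology groups are $\mathbb Z^3$, $\mathbb Z^2\oplus\mathbb Z/2$, $\mathbb Z^2\oplus\mathbb Z/4$ and $\mathbb Z^2\oplus\mathbb Z/2$, in order. The rationally null-homologous slope on $T_0$ is $\beta$ for $i=2$, and is $a$ for $i=4$. So the four triples are distinct. The first is realized by $N$, and the others are realized in Section \ref{ex}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $M$ is not large, then $\partial M$ is one or two tori. Otherwise, Theorem \ref{large} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Since $M$ has at least three boundary tori, exceptional slopes have distance at most $3$ by \cite[Corollary 1.4]{GW2}. Suppose that $\alpha,\beta$ are exceptional and $\Delta(\alpha,\beta)=3$. Let $T_1,T_2$ be two boundary tori other than $T_0$.

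By (K), each of $M(\alpha)$ and $M(\beta)$ is irreducible and boundary-irreducible, and is toroidal or annular. One which is not toroidal is Seifert fibered. It is then $T^2\times I$, a cable space, or the product of a pair of pants with a circle. They cannot both be $T^2\times I$. For in that case, a hyperbolic filling of $M$ along $T_1$ would have two solid torus fillings at distance $3$, contrary to (K).

In the other two Seifert manifolds, there is an essential annulus with both ends on any prescribed boundary torus. In $T^2\times I$, there is an essential annulus of any prescribed slope. Hence we can choose essential tori or annuli $\hS$ and $\hT$ with disjoint boundaries. Proposition \ref{key} and Lemma \ref{ident} now give $M\cong N$.
\end{proof}

\section{Examples}\label{ex}

Each manifold below is irreducible, and contains an incompressible non-separating surface $F$ with $\chi(F)<0$ which misses $T_0$. It is therefore large and not Seifert fibered. By Thurston's theorem, it is hyperbolic once it is shown to be atoroidal.

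\begin{proposition}
The group $\Gamma_2$ is realized.
\end{proposition}

\begin{proof}
Let $F$ be a torus with two holes. Let $c_1,c_2,c_3$ be the standard chain of curves on $F$, with Dehn twists $\tau_1,\tau_2,\tau_3$. Let $\iota$ be the hyperelliptic involution, which preserves each $c_j$ and exchanges the boundary circles. The map $\phi=\iota\tau_1\tau_2\tau_3$ sends $c_1$ to $c_2$, and $c_2$ to $c_3$. Let $M$ be the exterior, in the mapping torus of $\phi$, of the curve $c_1$ on one fiber. It has two boundary tori, and we take $T_0=\partial N(c_1)$.

Cut $M$ along another fiber, to obtain the exterior of a level copy of $c_1$ in $F\times I$. Incompressible tori in this piece are boundary-parallel. So an essential torus in $M$, meeting the fiber minimally, is cut into annuli. Each annulus is either vertical over a curve missing $c_1$, or has both ends on one side and parallel to $c_1$. The second kind cannot be continued across the fiber, since $\phi^{\pm1}(c_1)$ meets $c_1$ once. Thus the annuli are vertical, over a $\phi$-invariant family of curves missing $c_1$, and hence missing $c_2$ and $c_3$. Such curves are peripheral, a contradiction. So $M$ is hyperbolic.

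The mapping tori of $\iota\tau_2\tau_3$ and $\iota\tau_1^3\tau_2\tau_3$ are fillings of $M$ at distance $3$. The first map preserves $\partial N(c_2\cup c_3)$. By the braid relations, the second is conjugate to $\iota(\tau_2\tau_1\tau_3\tau_2)\tau_3$, which preserves $c_1\cup c_3$. Hence both fillings are toroidal.

For $\Gamma_3$ and $\Gamma_4$, the surface found in the proof of Lemma \ref{ident} has Euler characteristic $-1$. Here the generator of $H_2(M,\partial M-T_0)$ is the fiber, which has Euler characteristic $-2$ and minimizes the Thurston norm. Therefore $\pi_1M\cong\Gamma_2$.
\end{proof}

\begin{proposition}
The groups $\Gamma_3$ and $\Gamma_4$ are realized.
\end{proposition}

\begin{proof}
Take $s=4$ and $t=m=1$. Starting from $T_0\times I$, attach $1$-handles along the six edges described in Lemma \ref{last}, for either choice of the end of $e$. Attach $2$-handles for the four bigons, for $f$, and for $H$. This gives an orientable manifold $M$, bounded by two tori, with group $\Gamma_3$ or $\Gamma_4$.

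The cocore of the $k$-handle, with one band in $f$ and one in $H$, is a surface $F$. The feet of the bands alternate, so $F$ is a once-punctured torus. Cutting $M$ along $F$ gives the compression body $X_0=(T_0\times I)\cup(g\text{-handle})$. Its genus two boundary consists of two copies $F_1,F_2$ of $F$ and an annulus. The relations show that the cores of the bands in one copy, say $F_1$, represent $ag$ and $gbga^{-1}$. So $\partial F_1$ represents their commutator
\[ (ag^2bg)(gbg^2a)^{-1}, \]
which is the relator of $\Gamma_1$. Attaching a $2$-handle to $X_0$ along $\partial F_1$ therefore gives $N$. In other words, $X_0$ is the exterior in $N$ of an arc joining two different boundary tori. It follows that $F$ is incompressible and $M$ is irreducible.

Suppose that $M$ contains an essential torus, and let it meet $F$ minimally. It is cut into incompressible annuli in $X_0$, none parallel into $F_1\cup F_2$. An annulus whose boundary curves are non-separating in $F_1\cup F_2$ is boundary-parallel in $N$. The parallelism misses the arc, which has an end on the other torus, so this is impossible. Thus all the boundary curves are parallel to $\partial F_1$, and are separating in $\partial X_0$. An incompressible annulus with boundary on the outer surface of a compression body is boundary-compressible. The compressing arc joins its two boundary curves, so it lies in the annulus between them. Hence each annulus is boundary-parallel, and so is the torus. This proves that $M$ is hyperbolic.

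In $M(\alpha)$, the two $S$-cycles of $D$ give M\"obius bands, and $H$ gives an annulus joining them. Their union is a Klein bottle. In $M(\beta)$, the bigons and $f$ form a non-separating torus for $\Gamma_3$, and a Klein bottle for $\Gamma_4$. An irreducible manifold with boundary which contains a Klein bottle is toroidal, unless it is the twisted $I$-bundle, whose first homology is $\mathbb Z\oplus\mathbb Z/2$. The three fillings in question have first homology
\[ \mathbb Z\oplus\mathbb Z/12,\qquad \mathbb Z\oplus\mathbb Z/4,\qquad \mathbb Z\oplus(\mathbb Z/2)^2 . \]
So each of $M(\alpha)$ and $M(\beta)$ is reducible or toroidal. By (K), both are toroidal.
\end{proof}

\begin{thebibliography}{CGLS}

\bibitem[BGZ]{BGZ} S. Boyer, C. McA. Gordon and X. Zhang, \textit{Dehn fillings of large hyperbolic $3$-manifolds}, J. Differential Geom. \textbf{58} (2001), 263--308.

\bibitem[BZ]{BZ} S. Boyer and X. Zhang, \textit{Reducing Dehn filling and toroidal Dehn filling}, Topology Appl. \textbf{68} (1996), 285--303.

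\bibitem[CGLS]{CGLS} M. Culler, C. McA. Gordon, J. Luecke and P. Shalen, \textit{Dehn surgery on knots}, Ann. of Math. \textbf{125} (1987), 237--300.

\bibitem[Ga]{Ga} D. Gabai, \textit{Foliations and the topology of $3$-manifolds II}, J. Differential Geom. \textbf{26} (1987), 461--478.

\bibitem[GT]{GT} H. Goda and M. Teragaito, \textit{On hyperbolic $3$-manifolds realizing the maximal distance between toroidal Dehn fillings}, Algebr. Geom. Topol. \textbf{5} (2005), 463--507.

\bibitem[Go1]{Go1} C. McA. Gordon, \textit{Boundary slopes of punctured tori in $3$-manifolds}, Trans. Amer. Math. Soc. \textbf{350} (1998), 1713--1790.

\bibitem[Go2]{Go2} C. McA. Gordon, \textit{Small surfaces and Dehn filling}, Geom. Topol. Monogr. \textbf{2} (1999), 177--199.

\bibitem[GL]{GL} C. McA. Gordon and J. Luecke, \textit{Knots are determined by their complements}, J. Amer. Math. Soc. \textbf{2} (1989), 371--415.

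\bibitem[GW1]{GW1} C. McA. Gordon and Y.-Q. Wu, \textit{Toroidal and annular Dehn fillings}, Proc. London Math. Soc. \textbf{78} (1999), 662--700.

\bibitem[GW2]{GW2} C. McA. Gordon and Y.-Q. Wu, \textit{Toroidal Dehn fillings on hyperbolic $3$-manifolds}, Mem. Amer. Math. Soc. \textbf{194} (2008), no. 909.

\bibitem[L]{L} S. Lee, \textit{Boundary structure of hyperbolic $3$-manifolds admitting annular fillings at large distance}, Proc. Amer. Math. Soc. \textbf{134} (2006), 2767--2770.

\bibitem[LT]{LT} S. Lee and M. Teragaito, \textit{Boundary structure of hyperbolic $3$-manifolds admitting annular and toroidal fillings at large distance}, arXiv:math/0501316.

\bibitem[MP]{MP} B. Martelli and C. Petronio, \textit{Dehn filling of the ``magic'' $3$-manifold}, Comm. Anal. Geom. \textbf{14} (2006), 969--1026; arXiv:math/0204228.

\bibitem[T]{T} M. Teragaito, \textit{Toroidal Dehn fillings on large hyperbolic $3$-manifolds}, arXiv:math/0508250.

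\bibitem[W]{W} Y.-Q. Wu, \textit{Sutured manifold hierarchies, essential laminations, and Dehn surgery}, J. Differential Geom. \textbf{48} (1998), 407--437.

\end{thebibliography}
\end{document}
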